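\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Boundary Links Not Concordant to Links with an Unknotted Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{firstresult}{Theorem~\ref{divides}}
\newtheorem*{secondresult}{Theorem~\ref{deep}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{K}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\del}{\partial}
\newcommand{\Gr}[1]{G_r^{(#1)}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
We show that a boundary link with slice components need not be topologically concordant to a link with an unknotted component. In fact, any two or more knots are the components of a boundary link such that the Alexander polynomial of each component divides that of the corresponding component of every concordant link. We also find boundary links, arbitrarily deep in the Grope filtration, in which no concordance lowers the genus of any component.
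\end{abstract}

\maketitle

\section{Introduction}

Links in this paper are smooth, oriented and ordered, and lie in $S^3$. Two links are \emph{concordant} if their components cobound disjoint locally flat annuli in $S^3\times[0,1]$. A concordance of links restricts to a concordance of each component. It is natural to ask for a converse: if a component can be simplified by a concordance of knots, can the rest of the link be carried along? The basic case asks whether every link with slice components is concordant to a link with unknotted components.

Cha and Ruberman~\cite{CR12} showed that the answer is no in the smooth category, even for topologically slice links. They also proved topological results about components with prescribed Alexander polynomials. Davis and Park~\cite{DP21} then constructed links with slice components that are not topologically concordant to any link with even one unknotted component. Their criterion is as follows. Suppose that $L_1$ is slice, that $\Delta_{L_1}\neq1$, and that the lifts of the other components generate the Alexander module of $L_1$. Then the first component of a concordant link cannot have Alexander polynomial coprime to $\Delta_{L_1}$.

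This leaves the case of \emph{boundary links}, whose components bound disjoint Seifert surfaces. In a boundary link each component is zero in the Alexander module of every other, so the criterion says nothing. Indeed, as Davis and Park observe, their method also obstructs concordance to a boundary link. We know of no earlier topological counterexample that is a boundary link. Our main result supplies such examples, with arbitrary components and with divisibility in place of a common factor.

\begin{firstresult}
Let $K_1,\ldots,K_m$ be any knots, with $m\geq2$. There is a boundary link $L$ whose $i$-th component has the knot type of $K_i$, and which has the following property. If $L'$ is concordant to $L$, then $\Delta_{K_i}$ divides $\Delta_{L'_i}$ for every $i$.
\end{firstresult}

Taking each $K_i$ to be the stevedore knot gives a boundary link with ribbon components that is not concordant to any link with an unknotted component. For knots, divisibility of Alexander polynomials is known to hold along ribbon and homotopy ribbon concordances~\cite{Gil84,FP20}. For the links above it holds along every concordance.

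The failure persists for links that are very close to being slice, as measured by the Gropes of Cochran, Orr and Teichner~\cite{COT03}. We write $g$ for the Seifert genus and $\deg\Delta$ for the breadth of a Laurent polynomial $\Delta$.

\begin{secondresult}
Let $K_1,\ldots,K_m$ be knots with $m\geq 2$ and $\deg\Delta_{K_i}\geq4$, and let $n\geq1$. There is a boundary link $L$ whose $i$-th component has the knot type of $K_i$, such that:
\begin{enumerate}
\item $L$ is height $n$ Grope concordant to the split union of the $K_i$;
\item if $L'$ is concordant to $L$, then $\Delta_{L'_i}\neq1$ and $2g(L'_i)\geq\deg\Delta_{K_i}$ for every $i$.
\end{enumerate}
\end{secondresult}

For example, let each $K_i$ be a connected sum of $k\geq1$ square knots. Then the components of $L$ are ribbon knots of genus $2k$, and they bound disjoint Gropes of height $n$ in $D^4$. Yet every component of every concordant link has genus at least $2k$.

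In our links each component is null-homotopic in the complement of any other. The information is carried by the double points of a null-homotopy. We record them with a self-linking number in a solvable cover, which is a noncommutative form of the $\eta$-function of Kojima and Yamasaki~\cite{KY79}; compare Schneiderman's invariants of knots in $3$-manifolds~\cite{Sch03}. All the double points have the same sign, so they cannot cancel, and a single component tests any finite set of group elements at once. For Theorem~\ref{deep} we also need elements deep in the derived series that survive in a concordance. Here we follow the strategy of Cochran and Teichner~\cite{CT07} and of Cochran and Kim~\cite{CK08}.

\begin{rem}
The Gropes that we construct are smooth, while the concordances that we obstruct are locally flat. Both theorems therefore hold in either category.
\end{rem}

\section{Definitions}\label{definitions}

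We write $[a,b]=aba^{-1}b^{-1}$. Every element of a group is a \textbf{commutator of height $0$}. If $a$ and $b$ are commutators of height $k$, then $[a,b]$ is a \textbf{commutator of height $k+1$}. Conjugation preserves commutators of height $k$, and they lie in the $k$-th derived subgroup.

\begin{defn}
A \textbf{grope of height $1$} is a compact, connected, oriented surface with one boundary circle. A \textbf{grope of height $k+1$} is obtained from such a surface, the first stage, by attaching a grope of height $k$ to each curve of a symplectic basis. A \textbf{Grope} in a $4$-manifold is a smoothly embedded grope with the untwisted framing; see~\cite[Section 3]{CT07}. The framing condition is automatic for stages lying in a $3$-dimensional slice.

Removing a disc from the first stage gives an \textbf{annular Grope}. Two links are \textbf{height $n$ Grope concordant} if their components cobound disjoint annular Gropes of height $n$ in $S^3\times[0,1]$.
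\end{defn}

\begin{defn}
A \textbf{clasp surface} for a knot $J$ in an oriented $3$-manifold $X$ is an immersion of a compact, connected, oriented surface $F$ with boundary $J$, whose only singularities are clasps. At each clasp $J$ pierces the interior of $F$ twice, with the same sign both times. This is the \textbf{sign} of the clasp.

Suppose that $\pi_1(F)\to\pi_1(X)$ is trivial and that the base point lies on $F$. A loop on $F$ that changes sheets once, at a given clasp, is the \textbf{double point loop} of that clasp. It is an element of $\pi_1(X)$, well defined up to inversion.
\end{defn}

The following notation is used in Sections~\ref{invariants}--\ref{dimensions}. Let $W$ be the exterior of a concordance from a knot $K$ to a knot $K'$. Write $\del W=E\cup_T E'$, where $E$ and $E'$ are the two knot exteriors and $T$ is a torus. Choose a base point $*$ on $T$, and put $\pi=\pi_1(E)$ and $G=\pi_1(W)$. We use the same letter for an element and its images in other groups.

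The \textbf{rational derived series} is given by $\Gr0=G$ and
$$\Gr{k+1}=\ker\big(\Gr k\to H_1(\Gr k;\Q)\big).$$
For $k\geq1$ let $\Gamma_k=G/\Gr k$. Then $\Gamma_1=\Z$, generated by a meridian $t$. Let $P_k$ be the kernel of $\Gamma_k\to\Z$. These groups are poly-(torsion-free abelian), or PTFA, as are their subgroups. We use the following facts from~\cite[Sections 2 and 3]{COT03} and~\cite{Har05}.

\begin{enumerate}
\item[(F1)] If $\Gamma$ is PTFA, then $\Q\Gamma$ is an Ore domain. We write $\K(\Gamma)$ for its skew field of fractions.
\item[(F2)] Let $X$ have the homotopy type of a finite complex and the homology of a circle. Suppose $\pi_1(X)\to\Gamma$ is nontrivial on a loop generating $H_1(X)$, with $\Gamma$ PTFA. Then $H_*(X;\K(\Gamma))=0$.
\item[(F3)] Inverting the nonzero elements of $\Q P_k$ in $\Q\Gamma_k$ gives a skew Laurent polynomial ring $\R_k=\F_k[t^{\pm1}]$ over $\F_k=\K(P_k)$. It is a principal ideal domain, flat over $\Q\Gamma_k$.
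\end{enumerate}

By (F2), the homology of $E$, $E'$ and $W$ with coefficients in $\R_k$ is torsion. The same is true of $T$, since $T$ contains a meridian. These modules are therefore finite-dimensional over $\F_k$, and $\dim$ always means this dimension. For $k=1$ we have $\R_1=\Q[t^{\pm1}]$, and $H_1(E;\R_1)$ is the rational Alexander module of $K$.

All modules are left modules. Lifting a based loop $x$ to the $\Gamma_k$-cover gives a class $dx\in H_1(W,*;\R_k)$. The map $d$ is a \textbf{derivation}, meaning that $d(xy)=dx+x\,dy$. Every derivation $\delta$ satisfies
\begin{equation}\label{conj}
\delta(xcx^{-1})=x\,\delta c+(1-xcx^{-1})\,\delta x.
\end{equation}
Since $H_1(W;\Q\Gamma_k)=H_1(\Gr k;\Q)$, the derivation $d$ vanishes on $\Gr{k+1}$. Hence $dx$ depends only on the image of $x$ in $\Gamma_{k+1}$. We write $\bar d$ for the composite of $d$ with $H_1(W,*;\R_k)\to H_1(W,E';\R_k)$. It vanishes on the image of $\pi_1(E')$.

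\section{Boundary Links with Prescribed Double Points}\label{links}

We first add one unknotted component to a given knot. We then join several such links in a cycle.

\subsection{Adding one component}

\begin{prop}\label{twocomp}
Let $K$ be a knot with exterior $E$. Let $S\subset\pi_1(E)$ be a finite nonempty set of commutators of height $n\geq1$. There are a handlebody $N\subset E$ and a knot $J\subset N$ with the following properties.
\begin{enumerate}
\item $J$ is unknotted in $S^3$.
\item $J$ bounds a Seifert surface in $N$. It also bounds a clasp disc in $N$ with one clasp for each $s\in S$. That clasp has double point loop $s$, and all the clasps have the same sign.
\item $K$ bounds a Seifert surface disjoint from $N$.
\item $J$ bounds a Grope of height $n$ in $E\times[0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
We build a model away from $K$ and then move it into place. This way of realizing commutators by embedded gropes is taken from~\cite[Section 3]{CT07}.

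Recall the model grope of height $n$ in $3$-space~\cite[Section 2.1]{FQ90}. Start with a flat disc, and replace an interior subdisc by a standard punctured torus. Its two basis curves bound discs on opposite sides. Repeat the operation in those discs until there are $n$ stages, and discard the last discs. The resulting grope has unknotted boundary and collapses onto a graph. Its fundamental group is free of rank $2^n$, and its boundary is the commutator of height $n$ in a free basis.

For each $s\in S$ take a copy $Y_s$ of this grope, with boundary $\eta_s$. Place the copies in disjoint balls, and join each $\eta_s$ to a base point by a straight arc. Call the union $Y$. Let $N$ be a thin regular neighborhood of the arcs and the curves $\eta_s$.

Inside $N$, take the untwisted positive Whitehead double of each $\eta_s$. Band these knots along the arcs to a small circle around the base point, and call the result $J$. It is a connected sum of untwisted doubles of unknots, so it is unknotted. Each double bounds a genus one surface in a neighborhood of $\eta_s$. It also bounds a disc there with one clasp, whose double point loop is $\eta_s$. Joining these along the bands gives a Seifert surface and a clasp disc for $J$. We let a short arc of the small circle lie on $\del N$.

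By the description of $\pi_1(Y_s)$, there is a homomorphism $\pi_1(Y)\to\pi_1(E)$ sending $\eta_s$ to $s$ for every $s$. A regular neighborhood of $Y$ is a handlebody, with a wedge of circles as spine. Push a finger from one of these circles along an arc and once across $K$. This multiplies the class of the circle by a conjugate of a meridian or its inverse, which we may choose freely. If $K$ is ignored, it is an ambient isotopy of $S^3$. The meridians generate $\pi_1(E)$, so finitely many such moves realize the homomorphism. Carry $Y$, $N$ and $J$ along in a thin neighborhood of the spine. Now (1) and (2) hold.

Every loop in $N$ has linking number zero with $K$. Hence a map $E\to S^1$ inducing the abelianization can be made constant on $N$. The preimage of another regular value contains the Seifert surface required in (3).

For (4), cut the bands that join the doubles, and cut the clasp band of each genus one surface. This gives a connected planar cobordism in $N\times[0,\frac14]$ from $J$ to a link consisting of two zero-framed, oppositely oriented parallels of each $\eta_s$. The zero framing of $\eta_s$ is the framing given by the first stage of $Y_s$. So we may take the two parallels to be $\eta_s$ and a nearby curve on that stage. Cap the inner curve at level $\frac12$ with the part of $Y_s$ that it bounds. Continue $\eta_s$ to level $\frac34$ and cap it with $Y_s$. The union is a Grope of height $n$.
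\end{proof}

\subsection{Links with $m$ components}

\begin{prop}\label{mcomp}
Let $K_1,\ldots,K_m$ be knots, with $m\geq2$. For each $i$, let $S(i)$ be a finite nonempty set of commutators of height $n\geq1$ in the group of $K_i$. There is a boundary link $L$ with the following properties, where indices are read modulo $m$.
\begin{enumerate}
\item $L_i$ has the knot type of $K_i$.
\item In the exterior of $L_i$, the knot $L_{i+1}$ bounds a clasp surface on which every loop is null-homotopic. Its clasps all have the same sign, and their double point loops are the elements of $S(i)$.
\item $L$ is height $n$ Grope concordant to the split union of the $K_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition~\ref{twocomp} to $K_i$ and $S(i)$, obtaining $N_i$, $J_i$, a clasp disc $D_i$, and a Seifert surface $F_i$ for $K_i$ that misses $N_i$. Place these objects in a ball $B_i$, with the balls disjoint.

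The complement of $N_i\cup F_i$ is connected, by Alexander duality. We can therefore join $J_i$ to $K_{i+1}$ by an oriented band $b_i$ that otherwise misses all the $N_j$ and $F_j$. Choose the bands to be disjoint, with $b_i$ crossing each of $\del B_i$ and $\del B_{i+1}$ once and meeting no other ball. Let $L_{i+1}$ be the band sum of $J_i$ and $K_{i+1}$. The Seifert surfaces, joined by the bands, show that $L$ is a boundary link.

The knot $L_i$ meets $B_{i-1}$ in an unknotted arc, because $J_{i-1}$ is unknotted. Straightening this arc and retracting it along $b_{i-1}$ is an isotopy from $L_i$ to $K_i$ that fixes $N_i$. This proves (1), and identifies the two knot groups compatibly with loops in $N_i$.

For (2), use the clasp surface $D_i\cup b_i\cup F_{i+1}$. We must check that loops on $F_{i+1}$ are null-homotopic in the exterior of $L_i$. If $m\geq3$, then $B_{i+1}$ misses $L_i$. If $m=2$, then $B_{i+1}$ meets $L_i$ in an unknotted arc, whose complement in the ball has infinite cyclic fundamental group. Loops on $F_{i+1}$ miss a Seifert surface for $L_i$, so they are trivial in that group.

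For (3), cut the bands $b_i$. Cap each $J_i$ with the Grope from Proposition~\ref{twocomp}(4), and continue each $K_i$ by a product annulus.
\end{proof}

\section{Algebraic Invariants}\label{invariants}

We return to the notation of Section~\ref{definitions}. Fix $k\geq1$, and write $\Gamma=\Gamma_k$ and $\K=\K(\Gamma)$.

Let $J\subset E$ be a knot with trivial image in $\Gamma$, and let $E^\circ$ be its exterior in $E$. Give $E^\circ$ the coefficient system restricted from $E$. Since $H_*(E;\K)=0$, excision gives
$$H_1(E^\circ;\K)\cong H_2(E,E^\circ;\K)\cong\K.$$
A lifted meridian of $J$ is a generator.

\begin{defn}
Lift the boundary of a tubular neighborhood of $J$ to the $\Gamma$-cover. Let $\mu$ and $\ell$ be a meridian and a longitude on the lifted torus. The \textbf{self-linking number} $\beta(J)\in\K$ is defined by $[\ell]=\beta(J)[\mu]$ in $H_1(E^\circ;\K)$.
\end{defn}

Changing the lift conjugates $\beta(J)$ by an element of $\Gamma$. Changing the longitude adds an integer. Knots in $E'$ are treated in the same way.

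\begin{prop}\label{support}
Suppose that $J\subset E$ bounds a clasp surface on which every loop is null-homotopic in $E$. Suppose that its clasps all have the same sign, and let $S\subset\pi$ be the set of their double point loops. Assume that $J$ and a knot $J'\subset E'$ cobound a locally flat annulus in $W$. Let $H$ be the image of $\pi_1(E')$ in $\Gamma$. Then there is $\gamma\in\Gamma$ such that
$$s\in\gamma H\gamma^{-1}\quad\text{for every }s\in S.$$
\end{prop}

\begin{proof}
The clasp surface lifts to the $\Gamma$-cover. At the clasp with double point loop $s$, the lifted surface is pierced by the translates of the lift of $J$ by $s$ and by $s^{-1}$. Removing small discs around these points gives a $2$-chain in the cover of $E^\circ$. Its boundary shows that
\begin{equation}\label{beta}
\beta(J)=a\pm\sum_{\text{clasps}}(s+s^{-1})
\end{equation}
for some integer $a$. In particular $\beta(J)\in\Q\Gamma$. Since the signs agree, every $s\in S$ that is nontrivial in $\Gamma$ lies in the support of $\beta(J)$.

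Let $A$ be the annulus. It has a product neighborhood~\cite[Section 9.3]{FQ90}, and its fundamental group maps trivially to $\Gamma$. Let $W^\circ$ be its exterior in $W$. As $H_*(W;\K)=0$, excision again shows that $H_1(W^\circ;\K)\cong\K$, generated by a lifted meridian of $A$. The circle bundle $A\times S^1$ lifts to the cover, and it carries $\mu$ and $\ell$ to a meridian and a longitude of $J'$. Thus $\beta(J')=\beta(J)$ for these choices.

Now choose instead a lift of $J'$ in the component of the preimage of $E'$ that contains the lifted base point. This component is the $H$-cover of $E'$. The group $H$ contains a meridian of $K'$, so $H_*(E';\K(H))=0$ by (F2). The self-linking number of this lift is therefore already defined over $\K(H)$. Consequently there is $\gamma\in\Gamma$ with
$$u=\gamma^{-1}\beta(J)\gamma\in\Q\Gamma\cap\K(H).$$

We claim that $u\in\Q H$. Choose a nonzero $b\in\Q H$ with $ub\in\Q H$. Write $u=u_0+u_1$, with $u_0$ supported on $H$ and $u_1$ supported off $H$. Then $u_1b$ is supported off $H$ and lies in $\Q H$, so it is zero. Since $\Q\Gamma$ is a domain, $u_1=0$. The proposition now follows from~\eqref{beta}.
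\end{proof}

\begin{thm}\label{divides}
Let $K_1,\ldots,K_m$ be any knots, with $m\geq2$. There is a boundary link $L$ whose $i$-th component has the knot type of $K_i$, and which has the following property. If $L'$ is concordant to $L$, then $\Delta_{K_i}$ divides $\Delta_{L'_i}$ for every $i$.
\end{thm}

\begin{proof}
Choose a finite generating set for the group of $K_i$, and let $S(i)$ consist of the commutators of pairs of generators. These elements normally generate the commutator subgroup, so they generate the Alexander module. Let $L$ be given by Proposition~\ref{mcomp}, with $n=1$.

Take a concordance from $L$ to $L'$ and fix $i$. Put $K=L_i$ and $K'=L'_i$, and let $W$ be the exterior of the $i$-th annulus. The annulus from $L_{i+1}$ to $L'_{i+1}$ lies in $W$. Apply Proposition~\ref{support} with $\Gamma=\Gamma_2$. It gives $\gamma\in G$ such that each $s\in S(i)$ agrees in $\Gamma_2$ with $\gamma h_s\gamma^{-1}$, for some $h_s\in\pi_1(E')$.

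Use coefficients in $\R_1=\Q[t^{\pm1}]$. Equation~\eqref{conj} gives $\bar ds=(1-s)\,\bar d\gamma$. This is zero, because $s$ is trivial in $\Gamma_1$. Hence $H_1(E;\R_1)\to H_1(W,E';\R_1)$ is the zero map.

By Lemma~\ref{duality} below, $H_1(E;\R_1)$ injects into $H_1(W;\R_1)$, and its image lies in the image of $H_1(E';\R_1)$. So the rational Alexander module of $K$ is a submodule of a quotient of that of $K'$. It follows that $\Delta_K$ divides $\Delta_{K'}$ over $\Q$. Both polynomials are primitive, so the same holds over $\Z$.
\end{proof}

\section{Links Deep in the Grope Filtration}\label{deepsection}

Fix a finite generating set $X$ for $\pi$. Define finite subsets of $\pi$ by
$$S_1=\{[x,y]:x,y\in X\},\qquad S_{k+1}=\{[c,xcx^{-1}]:c\in S_k,\ x\in X\}.$$
The elements of $S_k$ are commutators of height $k$. These sets depend only on $K$ and $X$, and not on the concordance.

The next lemma says that one nontrivial element, together with finitely many of its conjugates, controls a derivation on the whole knot group.

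\begin{lem}\label{normal}
Let $M$ be an $\R_k$-module and let $f\colon H_1(E,*;\R_k)\to M$ be a homomorphism. Let $v\in M$, and define a derivation $\delta\colon\pi\to M$ by $\delta x=f(dx)-(x-1)v$. Suppose that $c\in\pi$ maps to a nontrivial element of $P_k$, and that
$$\delta c=0\qquad\text{and}\qquad\delta(xcx^{-1})=0\ \text{ for all }x\in X.$$
Then $f$ vanishes on $H_1(E;\R_k)$.
\end{lem}

\begin{proof}
By~\eqref{conj}, $(1-xcx^{-1})\,\delta x=0$ for each $x\in X$. The coefficient is a nonzero element of $\Q P_k$, so it is a unit of $\R_k$. Thus $\delta$ vanishes on $X$, and hence on $\pi$.

An element of $H_1(E;\R_k)\subset H_1(E,*;\R_k)$ has the form $\sum r_j\,dx_j$, where $\sum r_j(x_j-1)=0$. Its image under $f$ is $\sum r_j(x_j-1)v=0$.
\end{proof}

The following is a version for concordances of the nontriviality theorems in~\cite{CT07,CK08}.

\begin{prop}\label{survive}
If $\deg\Delta_K\geq4$, then for every $k\geq1$ some element of $S_k$ is nontrivial in $\Gamma_{k+1}$.
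\end{prop}

\begin{proof}
First note that $H_1(E;\R_k)\to H_1(W;\R_k)$ is nonzero for every $k$. Otherwise Lemma~\ref{duality} would give $\dim H_1(E;\R_k)\leq1$, whereas Lemma~\ref{bounds} shows that this dimension is at least $3$.

We induct on $k$. The set $S_1$ generates $H_1(E;\R_1)$. Some element of $S_1$ therefore has nonzero image in $H_1(W;\R_1)$, and it is nontrivial in $\Gamma_2$.

Suppose that $c\in S_k$ is nontrivial in $\Gamma_{k+1}$. It lies in the abelian normal subgroup $\Gr k/\Gr{k+1}$, which is contained in $P_{k+1}$. Work in $M=H_1(W,*;\R_{k+1})$, and put
$$v=(c-1)^{-1}dc,\qquad \delta x=dx-(x-1)v.$$
Then $\delta c=0$. Let $x\in X$ and $c'=xcx^{-1}$. The commutator $[c,c']$ is trivial in $\Gamma_{k+1}$, so
$$d[c,c']=\delta[c,c']=(c-1)\,\delta c'.$$
If every element of $S_{k+1}$ were trivial in $\Gamma_{k+2}$, the left side would vanish for all $x\in X$. Then $\delta c'=0$ for all $x\in X$. By Lemma~\ref{normal}, the map $H_1(E;\R_{k+1})\to H_1(W;\R_{k+1})$ would be zero, a contradiction.
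\end{proof}

\begin{thm}\label{deep}
Let $K_1,\ldots,K_m$ be knots with $m\geq 2$ and $\deg\Delta_{K_i}\geq4$, and let $n\geq1$. There is a boundary link $L$ whose $i$-th component has the knot type of $K_i$, such that:
\begin{enumerate}
\item $L$ is height $n$ Grope concordant to the split union of the $K_i$;
\item if $L'$ is concordant to $L$, then $\Delta_{L'_i}\neq1$ and $2g(L'_i)\geq\deg\Delta_{K_i}$ for every $i$.
\end{enumerate}
\end{thm}

\begin{proof}
For each $i$, form $X$ and $S_n$ in the group of $K_i$, and let
$$S(i)=S_n\cup\{xcx^{-1}:c\in S_n,\ x\in X\}.$$
These are commutators of height $n$. Let $L$ be given by Proposition~\ref{mcomp}. Then (1) holds.

For (2), take a concordance from $L$ to $L'$, fix $i$, and define $K$, $K'$ and $W$ as in the proof of Theorem~\ref{divides}. Apply Proposition~\ref{support} with $\Gamma=\Gamma_{n+2}$. It gives $\gamma\in G$ such that each $s\in S(i)$ agrees in $\Gamma_{n+2}$ with $\gamma h_s\gamma^{-1}$, for some $h_s\in\pi_1(E')$.

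From now on use coefficients in $\R_{n+1}$. The derivation $\bar d$ factors through $\Gamma_{n+2}$ and vanishes on each $h_s$. So~\eqref{conj} gives $\bar ds=(1-s)\,\bar d\gamma$. In other words, the derivation
$$\delta x=\bar dx-(x-1)v,\qquad v=-\bar d\gamma,$$
vanishes on $S(i)$. By Proposition~\ref{survive}, some $c\in S_n$ maps to a nontrivial element of $P_{n+1}$. Lemma~\ref{normal} now shows that $H_1(E)\to H_1(W,E')$ is zero. By Lemmas~\ref{duality} and~\ref{bounds}(1),
$$\dim H_1(E')\ \geq\ \dim H_1(E)-1\ \geq\ \deg\Delta_K-2.$$

The element $h_c$ also maps to a nontrivial element of $P_{n+1}$. Hence the commutator subgroup of $\pi_1(E')$ has a nontrivial solvable quotient. It is not perfect, so $\Delta_{K'}\neq1$. Moreover Lemma~\ref{bounds}(2) applies, and gives $\dim H_1(E')\leq2g(K')-1$. Thus $2g(K')\geq\deg\Delta_K-1$. Since $\deg\Delta_K$ is even, the theorem follows.
\end{proof}

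\begin{rem}
We do not know whether the links in Theorem~\ref{deep} also satisfy the divisibility conclusion of Theorem~\ref{divides}. Nor does Theorem~\ref{deep} cover slice knots with quadratic Alexander polynomial. Such a knot can bound a slice disc with solvable group, and then Proposition~\ref{survive} fails.
\end{rem}

\section{Calculation of Dimensions}\label{dimensions}

It remains to prove the two lemmas used above. Fix $k\geq1$. Unless stated otherwise, homology has coefficients in $\R=\R_k$. We write $\F=\F_k$ and $P=P_k$.

\begin{lem}\label{duality}
Suppose that $H_1(E)\to H_1(W,E')$ is zero. Then the image of $H_1(E)$ in $H_1(W)$ is contained in the image of $H_1(E')$. The kernel of $H_1(E)\to H_1(W)$ has dimension at most $1$, and it is zero if $k=1$.
\end{lem}

\begin{proof}
The first statement follows from the exact sequence of the pair $(W,E')$.

The kernel in question is the image of $\del\colon H_2(W,E)\to H_1(E)$. Poincar\'e--Lefschetz duality identifies $\del$, up to sign, with the restriction map
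$$H^2(W,E')\to H^2(E,T).$$
All the homology modules involved are torsion. By the universal coefficient theorem over the principal ideal domain $\R$, the restriction map is obtained by applying $\Ext^1_\R(-,\R)$ to
$$j\colon H_1(E,T)\to H_1(W,E').$$
On finitely generated torsion modules this functor is exact and preserves dimension. So the kernel of $H_1(E)\to H_1(W)$ has the same dimension as the image of $j$.

By hypothesis, $j$ factors through the cokernel of $H_1(E)\to H_1(E,T)$. This cokernel is the kernel of $H_0(T)\to H_0(E)$. Since $T$ contains a meridian, $H_0(T)$ is a quotient of $\R/\R(t-1)$, which has dimension $1$. If $k=1$, then $H_0(T)\to H_0(E)$ is an isomorphism.
\end{proof}

The next estimates are of the kind proved by Cochran~\cite{Coc04} and Harvey~\cite{Har05,Har06} for higher-order Alexander degrees. Our coefficient systems come from $W$ rather than from the knot group, so we include the arguments.

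\begin{lem}\label{bounds}\leavevmode
\begin{enumerate}
\item $\dim H_1(E)\geq\deg\Delta_K-1$.
\item If the commutator subgroup of $\pi_1(E')$ has nontrivial image in $P$, then $\dim H_1(E')\leq2g(K')-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E_\infty$ be the infinite cyclic cover of $E$. Its fundamental group maps to $P$, and $H_*(E;\R)\cong H_*(E_\infty;\F)$ as vector spaces over $\F$. The same holds for $E'$.

(1) Put $r=\deg\Delta_K$. Then $H_1(E_\infty;\Q)$ has dimension $r$, and $H_2(E_\infty;\Q)=0$. Replace $E$ by a homotopy equivalent $2$-complex. Choose a map to $E_\infty$ from a wedge $Y$ of $r$ circles that is an isomorphism on $H_1(-;\Q)$, and let $Z$ be its mapping cylinder. Then $Z$ is $2$-dimensional and $H_2(Z,Y;\Q)=0$. So the boundary map on relative $2$-chains is injective over $\Q$.

Strebel~\cite{Str74} proved that, for a PTFA group $P$, a map of free $\Q P$-modules of any rank is injective if it is injective after applying $\Q\otimes_{\Q P}-$. Hence $H_2(Z,Y;\F)=0$, and $H_1(Y;\F)$ injects into $H_1(E_\infty;\F)$. Since $\chi(Y)=1-r$, the dimension of $H_1(Y;\F)$ is at least $r-1$.

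(2) A lift $\Sigma$ of a minimal genus Seifert surface cuts $E'_\infty$ into two connected halves $E_-$ and $E_+$. The space $H_1(E'_\infty;\F)$ is finite-dimensional, so it is carried by a compact set. Translating this set into either half shows that both maps
$$H_1(E_\pm;\F)\to H_1(E'_\infty;\F)$$
are onto. Likewise each half contains a loop with nontrivial image in $P$, so $H_0(E_\pm;\F)=0$.

The Mayer--Vietoris sequence now shows that $H_1(\Sigma;\F)\to H_1(E'_\infty;\F)$ is onto and that $H_0(\Sigma;\F)=0$. Therefore
$$\dim H_1(E')\leq\dim H_1(\Sigma;\F)=-\chi(\Sigma)=2g(K')-1.\qedhere$$
\end{proof}

\end{document}
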